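\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Vol}[1]{\textnormal{Vol}(#1)}

\begin{document}

\title[Mean Norms, Mean Radii and the Isotropic Constant]
{Mean Norms, Mean Radii and the Isotropic Constant:\\
a Short Proof of E. Milman's Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

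\begin{abstract}
We give short proofs of E. Milman's bounds on the isotropic constant
of a convex body contained in a section or quotient of $L_p$, or in a
generalized intersection body. The only geometric theorem used is the
Brunn--Minkowski inequality. The moment estimates needed for $L_p$,
over the whole range $0\le p\le\infty$, are read off a single
supporting line of a concave function. The estimate on sections needed
for generalized intersection bodies is reduced to adding lengths of
intervals.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short and self-contained proof of the main results
of E.~Milman's paper \cite{EM}.

Throughout, $K$ is a centrally symmetric convex body in $\Real^n$ with
the same volume as the Euclidean unit ball $D_n$. We assume that $K$
is in isotropic position, so that its isotropic constant $L_K$ is
determined by
\[
\int_K\scalar{x,\theta}^2\,dx=\Vol{K}^{1+2/n}L_K^2
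\qquad\forall\theta\in S^{n-1}.
\]
Let $\LL_k$ be the supremum of the isotropic constants of centrally
symmetric convex bodies in $\Real^k$. Bourgain's Slicing Problem asked
whether the sequence $\LL_k$ is bounded.

Early results on this problem compare $K$ with a larger body $L$ of a
special kind. Ball \cite{BallGL} proved that
$L_K\le C(\Vol{L}/\Vol{K})^{1/n}$ when $L$ is the unit ball of a
subspace of $L_1$. Junge \cite{Junge} obtained such a bound, with a
constant depending on $p$, for subspaces of quotients of $L_p$,
$1<p<\infty$. Milman replaced the volume of $L$ by finer spherical
averages. He treated the unit balls of subspaces of $L_p$ (the class
$SL_p^n$), those of quotients of $L_q$ (the class $QL_q^n$), and the
$k$-Busemann--Petty bodies of Zhang \cite{Zhang} (the class $BP_k^n$).

We now state his results. Here $M_p$, $M_p^*$ and $\Mt_k$ are the mean
norm, mean width and mean radius, $T_2$ is the Gaussian type-2
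constant (see Section \ref{sec:def}), and $p_0=\max(1,\min(p,n))$.

\medskip
\noindent\textbf{Theorem 1.}
\emph{If $K\subset L\in SL_p^n$ and $p\ge0$, then}
\[
L_K\le\frac{4\sqrt{p_0}}{M_p(L)}.
\]

\noindent\textbf{Theorem 1'.}
\emph{If $X_K$ is the normed space with unit ball $K$, then}
\[
L_K\le\frac{T_2(X_K)}{2M_2(K)}.
\]

\noindent\textbf{Theorem 2.}
\emph{If $K\subset L\in BP_k^n$ and $1\le k\le n-1$, then}
\[
L_K\le4\,\LL_k\,\Mt_k(L).
\]

Theorems 1 and 2 have the following dual forms.

\medskip
\noindent\textbf{Theorem 3.}
\emph{If $K\subset L\in QL_q^n$, $1\le q\le\infty$ and $1/p+1/q=1$,
then for every $T\in SL(n)$,}
\[
L_K\le C\sqrt{p_0}\,M_p^*(T(L)).
\]

\noindent\textbf{Theorem 4.}
\emph{If $L\subset K^\circ$, $L\in BP_k^n$ and $1\le k<n/2$, then for
every $T\in SL(n)$,}
\[
L_K\le\frac{112\,\LL_{2k}^2}{\Mt_k(T(L))}.
\]

In \cite{EM} the constants are unspecified, and Theorem 4 is stated
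for $k\le n/3$. The two-sided estimates on dual mixed volumes behind
these results, \cite[Theorems 4.1 and 5.1]{EM}, are also recovered
below, as Propositions \ref{prop:Lp} and \ref{prop:BP}.

Koldobsky, Pajor and Yaskin \cite{KPY} later treated spaces which
embed in $L_p$, $p>-2$, by means of inequalities of Kahane--Khinchin
type. The Slicing Problem itself was solved by Klartag and Lehec
\cite{KL}, using a bound of Guan, and Kipp and Milman \cite{KM} have
given a short proof by optimal transport. With that theorem in hand,
Theorems 3 and 4 follow from the inequalities of Urysohn and
Santal\'o. Theorems 1, 1' and 2 remain of interest as bounds on mean
norms and mean radii. Our proofs do not use the solution of the
Slicing Problem.

Let us describe what is simplified and what is borrowed. From
\cite{EM} we keep the integration against the measure which represents
$L$ (for sections this goes back to Lutwak \cite{Lutwak} and Zhang
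\cite{Zhang}), the quadratic form used in the dual theorems, and the
Gaussian sum used in Theorem 1'. The differences are as follows.

\begin{enumerate}
\item For Theorems 1 and 3, the proof in \cite{EM} quotes Borell's
lemma for $p\ge1$, a lemma of Paouris for $p\ge n$, and two estimates
from \cite{MP} for $p<1$. It reaches $p=0$ by a limit. We replace all
of these by the single inequality \eqref{eq:line}, which bounds large
values when read at $t$ and small values when read at $-t$. The
concavity behind it is classical and is familiar from Gr\"unbaum's
inequality \cite{Grunbaum}. The resulting moment bounds are well
known.

\item For Theorems 2 and 4, the main ingredient is Ball's theorem on
sections of isotropic bodies \cite{Ball88}, which is quoted in
\cite{EM}. We prove it here. The auxiliary norm is Ball's, and the
comparison with an exponential function is a classical device (see
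\cite{Ball88,MP}). Earlier proofs of the triangle inequality for this
norm use transportation of measure \cite{Ball88}, the
Borell--Brascamp--Lieb inequality \cite{CFPP}, or second derivatives
and Pr\'ekopa's theorem \cite{Langharst}. We combine the change of
variables of Cordero-Erausquin, Fradelizi, Paouris and Pivovarov
\cite{CFPP} with the normalization of suprema used by Henstock and
Macbeath \cite{HM}. After that, only lengths of intervals remain to be
added.

\item The lemmas on average sections in arbitrary position,
\cite[Lemmas 5.6 and 5.8]{EM}, are no longer needed. Theorem 4 follows
by applying Proposition \ref{prop:BP} a second time, to an ellipsoid.

\item In Theorem 1', the approximation by almost isotropic discrete
measures is replaced by an exact finite decomposition.
\end{enumerate}

Theorem 1' is proved in Section \ref{sec:type}, Theorems 1 and 3 in
Section \ref{sec:Lp}, and Theorems 2 and 4 in Section \ref{sec:BP}.
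These three sections are independent of one another. Section
\ref{sec:app} records some consequences.

\section{Definitions and Notations}\label{sec:def}

All bodies are centrally symmetric, and $c,C$ denote positive
universal constants. A star-body $L$ has Minkowski functional
$\norm{\cdot}_L$ and continuous radial function
$\rho_L=1/\norm{\cdot}_L$. We write $\sigma$ and $\sigma_E$ for the
uniform probability measures on $S^{n-1}$ and on $S^{n-1}\cap E$,
where $E$ is a linear subspace. The Brunn--Minkowski inequality states
that
\[
\Vol{(1-\lambda)A+\lambda B}^{1/m}\ge
(1-\lambda)\Vol{A}^{1/m}+\lambda\Vol{B}^{1/m}
\]
for non-empty compact convex sets $A,B\subset\Real^m$ and
$0\le\lambda\le1$, where the volumes are $m$-dimensional.

For a random variable $Y$, let $\norm{Y}_p=(\EE\abs{Y}^p)^{1/p}$, with
$\norm{Y}_0=\exp\EE\log\abs{Y}$ and $\norm{Y}_\infty$ the essential
supremum of $\abs{Y}$. This quantity is non-decreasing in
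$p\in[0,\infty]$. Taking $(S^{n-1},\sigma)$ as the probability space,
we set
\[
M_p(L)=\norm{1/\rho_L}_p,\qquad M_p^*(L)=M_p(L^\circ),\qquad
\Mt_k(L)=\norm{\rho_L}_k.
\]
By Jensen's inequality and polar integration,
\begin{equation}\label{eq:Jensen}
\frac1{M_p(L)}\le\Mt_k(L)\le\Mt_n(L)=
\brac{\frac{\Vol{L}}{\Vol{D_n}}}^{1/n}\qquad(1\le k\le n).
\end{equation}
These averages are invariant under rotations of $L$. By the polar
decomposition, we may therefore assume in Theorems 3 and 4 that $T$ is
positive definite.

Let $r_n=\Vol{D_n}^{1/n}=\sqrt\pi\,\Gamma(1+n/2)^{-1/n}$. It is
standard that $r_n$ decreases, while $\sqrt n\,r_n$ increases from $2$
to $\sqrt{2\pi e}$. Let $Z$ be a random point distributed uniformly in
$K$, and put $\alpha=r_nL_K$. Then
\begin{equation}\label{eq:alpha}
\EE\,Z\otimes Z=\alpha^2\,\mathrm{Id},\qquad
2L_K\le\sqrt n\,\alpha\le5L_K.
\end{equation}
We also need the $p$-th mean $m_p$ of a coordinate function on
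$(S^{n-1},\sigma)$. If $G$ is a standard Gaussian vector in $\Real^n$,
then $m_p=\norm{G_1}_p/\norm{\,\abs{G}\,}_p$. Together with
$m_2=1/\sqrt n$ and $m_\infty=1$, this gives the familiar bounds
\begin{equation}\label{eq:sphere}
c\sqrt{p_0/n}\le m_p\le\sqrt{p_0/n}\qquad(0\le p\le\infty).
\end{equation}

The constant $T_2(X_K)$ is the least $\tau$ such that
$\EE\norm{\sum g_ix_i}_K^2\le\tau^2\sum\norm{x_i}_K^2$ for all finite
sequences $(x_i)$ in $\Real^n$, where the $g_i$ are independent
standard Gaussian variables.

\medskip
\noindent\textbf{Definition.}
A star-body $L$ belongs to $SL_p^n$, $0\le p\le\infty$, if there is a
random vector $V$ in $\Real^n$ such that
\begin{equation}\label{eq:SL}
\norm{x}_L=\norm{\scalar{x,V}}_p\qquad\forall x\in\Real^n.
\end{equation}
For $p=0$ we require $\log\abs{V}$ to be integrable.
\medskip

For $p>0$, this says that $x\mapsto\scalar{x,V}$ is an isometric
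embedding into $L_p$. The class is invariant under invertible linear
maps. By duality, $L\in QL_q^n$ implies $L^\circ\in SL_p^n$, where
$1/p+1/q=1$.

\medskip
\noindent\textbf{Definition.}
A star-body $L$ belongs to $BP_k^n$, $1\le k\le n-1$, if there is a
finite non-negative measure $\mu$ on the Grassmannian $G(n,n-k)$ such
that
\begin{equation}\label{eq:BP}
\int\rho_L^k\,\varphi\,d\sigma=
\int_{G(n,n-k)}\brac{\int\varphi\,d\sigma_E}d\mu(E)
\qquad\forall\varphi\in C(S^{n-1}).
\end{equation}
The members of $BP_1^n$ are the intersection bodies.
\medskip

By polar integration, \eqref{eq:BP} says that the measure
$\norm{x}_L^{-k}dx$ on $\Real^n$ is a mixture of Lebesgue measures on
subspaces of codimension $k$. An invertible linear map sends such a
mixture to another one, so $BP_k^n$ is invariant under these maps.
Taking $\mu$ to be the Haar measure shows that $D_n\in BP_k^n$. Hence
every centered ellipsoid belongs to $BP_k^n$, for every $k$. Both
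facts are well known; see \cite{GZ}.

\section{Isotropic Measures and Type 2}\label{sec:type}

\begin{proof}[Proof of Theorem 1']
The set $\{x\otimes x:x\in K\}$ is a compact subset of a
finite-dimensional space. Its convex hull is therefore closed, and
contains $\EE\,Z\otimes Z$. Thus $\alpha^2\mathrm{Id}$ is a finite
convex combination $\sum\lambda_i\,x_i\otimes x_i$ with $x_i\in K$.
The Gaussian vector $\sum g_i\sqrt{\lambda_i}\,x_i$ has the same
covariance as $\alpha G$, and hence the same law. Consequently
\[
n\alpha^2M_2(K)^2=\EE\norm{\alpha G}_K^2
\le T_2(X_K)^2\sum\lambda_i\norm{x_i}_K^2\le T_2(X_K)^2,
\]
and \eqref{eq:alpha} completes the proof.
\end{proof}

\section{Subspaces and Quotients of $L_p$}\label{sec:Lp}

In this section the convexity of $K$ enters only through the following
lemma.

\begin{lem}\label{lem:line}
For all $\theta\in S^{n-1}$ and $0\le p\le\infty$,
\[
\alpha/8\le\norm{\scalar{Z,\theta}}_p\le4p_0\,\alpha.
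\]
\end{lem}

\begin{proof}
Let $\xi=\scalar{Z,\theta}$ and $\Phi(t)=2\,\PP(\xi\ge t)$. By the
Brunn--Minkowski inequality for the caps
$\{x\in K:\scalar{x,\theta}\ge t\}$, the function $\Phi^{1/n}$ is
concave on the open half-line where it is positive. Since $\Phi(0)=1$,
a supporting line at $0$ gives a number $a$ such that
\begin{equation}\label{eq:line}
\Phi(t)\le(1-at/n)_+^n\le e^{-at}\qquad\forall t\in\Real.
\end{equation}
Here $a>0$, because $\Phi(t)=2$ for large negative $t$. By symmetry,
for $t\ge0$ we have $\PP(\abs{\xi}\ge t)=\Phi(t)$ and
$\PP(\abs{\xi}\le t)=\Phi(-t)-1$. So $Y=a\abs{\xi}$ satisfies
\[
Y\le n,\qquad\PP(Y\ge t)\le e^{-t},\qquad\PP(Y\le t)\le e^t-1.
\]

The first two bounds give
$\norm{Y}_p\le\min(n,\Gamma(p+1)^{1/p})\le p_0$ for $p\ge1$, and hence
also $\norm{Y}_p\le1=p_0$ for $p\le1$. Since $e^t-1\le t/\log2$ on
$[0,\log2]$, the third bound shows that $Y$ stochastically dominates a
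uniform variable on this interval. Thus
$\norm{Y}_p\ge\norm{Y}_0\ge(\log2)/e>1/4$. We have shown that
\[
1/4\le a\norm{\xi}_p\le p_0\qquad(0\le p\le\infty).
\]
The case $p=2$ gives $1/4\le a\alpha\le2$, and the lemma follows on
dividing.
\end{proof}

Let $I_p(L)$ denote the $p$-th mean of the random variable
$\norm{Z}_L$, that is, $I_p(L)=(\EE\norm{Z}_L^p)^{1/p}$ when
$0<p<\infty$.

\begin{prop}\label{prop:Lp}
For all $0\le p\le\infty$ and $L\in SL_p^n$,
\[
\frac{L_KM_p(L)}{4\sqrt{p_0}}\le I_p(L)\le C\sqrt{p_0}\,L_KM_p(L).
\]
\end{prop}

\begin{proof}
Take $V$ as in \eqref{eq:SL}, independent of $Z$, and let
$v=\norm{\,\abs{V}\,}_p$. By Fubini's theorem, $M_p(L)=m_pv$ and
$I_p(L)=\norm{\scalar{Z,V}}_p$. Applying Lemma \ref{lem:line} for each
fixed value of $V$, we get $\alpha v/8\le I_p(L)\le4p_0\alpha v$. Now
substitute $v=M_p(L)/m_p$, and use \eqref{eq:alpha} and
\eqref{eq:sphere}.
\end{proof}

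\begin{rem}
By polar integration, the ratio of dual mixed volumes which is
estimated in \cite[Theorem 4.1]{EM} has $p$-th root
$(1+p/n)^{1/p}I_p(L)/M_p(L)$. The factor $(1+p/n)^{1/p}$ lies in
$[1,e]$, so the two statements are equivalent.
\end{rem}

\begin{proof}[Proof of Theorem 1]
If $K\subset L$, then $\norm{Z}_L\le1$, so $I_p(L)\le1$. Apply the
left-hand inequality of Proposition \ref{prop:Lp}.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $T$ be positive definite and put $P=(T(L))^\circ\in SL_p^n$. Since
$TZ\in T(L)$, we have $\scalar{TZ,Z}\le\norm{Z}_P$. Also
$\operatorname{tr}T\ge n$, because $\det T=1$. As $p\ge1$, we obtain
from \eqref{eq:alpha} and Proposition \ref{prop:Lp} that
\[
4L_K^2\le\alpha^2\operatorname{tr}T=\EE\scalar{TZ,Z}\le I_p(P)
\le C\sqrt{p_0}\,L_K\,M_p^*(T(L)).\qedhere
\]
\end{proof}

\section{$k$-Busemann--Petty Bodies}\label{sec:BP}

We begin with Ball's norm \cite{Ball88}.

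\begin{lem}\label{lem:norm}
Let $f:\Real^k\to[0,\infty)$ be even, log-concave, compactly supported
and positive near the origin, and let $p>0$. Then
\[
N(x)=\brac{\int_0^\infty r^{p-1}f(rx)\,dr}^{-1/p},\qquad N(0)=0,
\]
defines a norm on $\Real^k$.
\end{lem}

\begin{proof}
Since $f$ is even and log-concave, $f\le f(0)$. It follows that $N$ is
positive and finite away from the origin. It is also even and
homogeneous, so it remains to prove the triangle inequality for
linearly independent vectors. Substituting $r=1/s$,
\[
N(x)^{-p}=\int_0^\infty F(s,x)\,ds,\qquad F(s,x)=s^{-p-1}f(x/s).
\]
The function $\psi=f^{-1/(p+1)}$ is convex, with values in
$(0,\infty]$. Hence so is $F^{-1/(p+1)}=s\,\psi(x/s)$, jointly in
$(s,x)$. In particular, each set $\{F>h\}$ is convex.

For $x\ne0$, the quantity $\sup_sF(s,x)$ is positive, finite and
homogeneous of degree $-p-1$. So every ray contains a point at which
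it equals $1$. Let $u,v$ be two linearly independent such points, and
let $w=(1-\lambda)u+\lambda v$ with $0<\lambda<1$. For $0<h<1$, the
intervals $A_h(x)=\{s>0:F(s,x)>h\}$ are non-empty at $x=u$ and $x=v$,
and by convexity
\[
A_h(w)\supset(1-\lambda)A_h(u)+\lambda A_h(v).
\]
Take lengths and integrate over $h\in(0,1)$. Since $F(\cdot,u)$ and
$F(\cdot,v)$ do not exceed $1$, and $t\mapsto t^{-p}$ is convex,
\[
N(w)^{-p}\ge(1-\lambda)N(u)^{-p}+\lambda N(v)^{-p}
\ge\big((1-\lambda)N(u)+\lambda N(v)\big)^{-p}.
\]
This is the triangle inequality for the pair $(1-\lambda)u$,
$\lambda v$. Every linearly independent pair is a positive multiple of
a pair of this form.
\end{proof}

\begin{lem}\label{lem:sections}
For all $1\le k\le n-1$ and $E\in G(n,n-k)$,
\[
\frac1{7L_K}\le\brac{\frac{\Vol{K\cap E}}{\Vol{D_{n-k}}}}^{1/k}
\le\frac{4\LL_k}{L_K}.
\]
\end{lem}

\begin{proof}
Identify $E^\perp$ with $\Real^k$. The projection of $Z$ onto
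$E^\perp$ has covariance $\alpha^2\mathrm{Id}$ and density
$f(x)=\mathrm{Vol}_{n-k}(K\cap(x+E))/\Vol{K}$. This density is even,
and it is log-concave by the Brunn--Minkowski inequality. The quantity
to be estimated equals
\[
\frac{\alpha f(0)^{1/k}}{L_K}\brac{\frac{r_n}{r_{n-k}}}^{(n-k)/k}.
\]
The last factor lies in $[e^{-1/2},1]$, since
$\sqrt{(n-k)/n}\le r_n/r_{n-k}\le1$. As $e\sqrt{2\pi}<7$, it suffices
to prove that
\begin{equation}\label{eq:f0}
(2\pi e)^{-1/2}\le\alpha f(0)^{1/k}\le4\LL_k.
\end{equation}
The lower bound follows from Jensen's inequality and $f\le f(0)$:
\begin{equation}\label{eq:gauss}
e^{-k/2}\le\int e^{-\abs{x}^2/(2\alpha^2)}f(x)\,dx
\le(2\pi\alpha^2)^{k/2}f(0).
\end{equation}

For the upper bound, take $N$ from Lemma \ref{lem:norm} with $p=k+2$.
Let $B$ be the unit ball of the norm $((k+1)!\,f(0))^{1/(k+2)}N$, and
put $g(x)=f(0)e^{-\norm{x}_B}$. The normalization is chosen so that
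\begin{equation}\label{eq:match}
\int_0^\infty r^{k+1}(f-g)(r\theta)\,dr=0
\qquad\forall\theta\in S^{k-1}.
\end{equation}
Fix $\theta$. Along this ray, $\log(f/g)$ is concave, vanishes at the
origin, and is eventually $-\infty$. So there is a finite $r_0$ such
that $f\ge g$ for $r<r_0$ and $f<g$ for $r>r_0$, and $r_0>0$ by
\eqref{eq:match}. Using \eqref{eq:match} once more,
\[
\int_0^\infty r^{k-1}(f-g)(r\theta)\,dr=
\int_0^\infty r^{k-1}\brac{1-\frac{r^2}{r_0^2}}(f-g)(r\theta)\,dr\ge0.
\]
By polar integration, $g$ has integral at most $1$ and the same second
moments as $f$. Since $g=f(0)\int_0^\infty e^{-t}\chi_{tB}\,dt$, these
two facts read
\[
k!\,f(0)\Vol{B}\le1,\qquad
(k+2)!\,f(0)\int_B\scalar{x,\theta}^2dx=\alpha^2
\quad\forall\theta\in S^{k-1}.
\]
Thus $B$ is a centrally symmetric convex body in isotropic position,
and
\[
\alpha^2=(k+2)!\,f(0)\Vol{B}^{1+2/k}L_B^2
\le\frac{(k+1)(k+2)}{(k!\,f(0))^{2/k}}\,\LL_k^2.
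\]
Since $k!\ge((k+1)/e)^k$, we get
$\alpha f(0)^{1/k}\le e\sqrt{3/2}\,\LL_k\le4\LL_k$.
\end{proof}

For a star-body $L$, put
\[
J_k(L)=\brac{\int\rho_L^k\,\rho_K^{n-k}\,d\sigma}^{1/k}.
\]
Then $\Vol{D_n}J_k(L)^k$ is the dual mixed volume
$\widetilde V_k(L,K)$, so the next statement is
\cite[Theorem 5.1]{EM} with explicit constants.

\begin{prop}\label{prop:BP}
For all $1\le k\le n-1$ and $L\in BP_k^n$,
\[
\frac{\Mt_k(L)}{7L_K}\le J_k(L)\le\frac{4\LL_k\,\Mt_k(L)}{L_K}.
\]
\end{prop}

\begin{proof}
Taking $\varphi=1$ in \eqref{eq:BP} shows that $\mu$ has total mass
$\Mt_k(L)^k$. Taking $\varphi=\rho_K^{n-k}$ shows that $J_k(L)^k$ is
the integral of $\Vol{K\cap E}/\Vol{D_{n-k}}$ with respect to $\mu$.
Apply Lemma \ref{lem:sections}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
If $K\subset L$, then $J_k(L)^k\ge\int\rho_K^n\,d\sigma=1$. Apply the
right-hand inequality of Proposition \ref{prop:BP}.
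\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $T$ be positive definite, and let $\Ell=T^{1/2}(D_n)$. Since
$L\subset K^\circ$,
\[
\norm{x}_{\Ell}^2=\scalar{T^{-1}x,x}
\le\norm{T^{-1}x}_{K^\circ}\norm{x}_K\le\norm{x}_{T(L)}\norm{x}_K.
\]
That is, $\rho_{T(L)}\rho_K\le\rho_{\Ell}^2$, and so
$J_k(T(L))\le J_{2k}(\Ell)^2$. We have $T(L)\in BP_k^n$ and
$\Ell\in BP_{2k}^n$, and $\Mt_{2k}(\Ell)\le1$ by \eqref{eq:Jensen}.
Applying Proposition \ref{prop:BP} to both bodies,
\[
\frac{\Mt_k(T(L))}{7L_K}\le J_k(T(L))\le J_{2k}(\Ell)^2
\le\frac{16\,\LL_{2k}^2}{L_K^2}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

We record two of the consequences drawn in \cite{EM}, now with
explicit constants. The first follows from Theorems 1 and 2 and
\eqref{eq:Jensen}. It holds in every position and normalization of
$K$, since both classes are linearly invariant. The case $p=1$ is
Ball's bound from the Introduction.

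\begin{cor}
Let $K\subset L$ and $R=(\Vol{L}/\Vol{K})^{1/n}$.
\begin{enumerate}
\item If $L\in SL_p^n$, then $L_K\le4\sqrt{p_0}\,R$.
\item If $L\in BP_k^n$, then $L_K\le4\LL_kR$.
\end{enumerate}
\end{cor}

Inequality \eqref{eq:gauss}, applied in $\Real^n$ to the density of
$Z$ itself, gives $L_K\ge(2\pi e)^{-1/2}$. Theorems 1, 1' and 2
therefore yield the following.

\begin{cor}
Let $K$ be isotropic with $\Vol{K}=\Vol{D_n}$.
\begin{enumerate}
\item $M_2(K)\le3\,T_2(X_K)$.
\item If $K\subset L\in SL_p^n$, then $M_p(L)\le17\sqrt{p_0}$.
\item If $K\subset L\in BP_k^n$, then $\Mt_k(L)\ge1/(17\LL_k)$.
\end{enumerate}
\end{cor}

\begin{rem}
According to \cite[Theorem 1.1]{KM}, every even log-concave
probability density $f$ on $\Real^k$ with covariance
$\alpha^2\mathrm{Id}$ satisfies $\alpha f(0)^{1/k}<1$. If this deeper
result is used for the upper bound in \eqref{eq:f0}, the conclusion of
Theorem 2 becomes $L_K\le\Mt_k(L)$, for every $k$.
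\end{rem}

\end{document}
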